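# Bounded Submodules of Modules over Uniserial Rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda$ be a commutative uniserial ring of length $n$, for example $\mathbb Z/p^n$. We determine the representation type of the category of pairs $(A\subseteq B)$ of $\Lambda$-modules for all bounds on the exponents of $A$ and of $B/A$. In the finite and the tame cases the classification depends only on the residue field. This independence reaches well into the wild range: the pairs over $\mathbb Z/p^n$ and over $\mathbb F_p[T]/T^n$ are in a bijection which preserves types and the lengths of all homomorphism groups if $n\le 12$. For $n\ge 14$ there is no such bijection.

---

Let $\Lambda$ be a commutative local uniserial ring of length $n$, with radical generator $p$ and residue field $k$. We write $|M|$ for the length of a module and put $\Lambda_e=\Lambda/p^e$. By $\mathcal S(\Lambda)$ we denote the category of pairs $(A\subseteq B)$ of finitely generated $\Lambda$-modules, and by $\mathcal S_{m,r}(\Lambda)$ the full subcategory given by
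$$p^mA=0,\qquad p^r(B/A)=0.$$
Duality exchanges $m$ and $r$, so we may assume $m\le r\le n\le m+r$. For $r=n$ we obtain the category $\mathcal S_m(\Lambda)$ of bounded submodules, whose representation type Schmidmeier [17] determined for $\Lambda=k[T]/T^n$.

Two categories of pairs are said to *match* if there is a bijection between their isomorphism classes of objects which preserves direct sums, the types of $A$, $B$ and $B/A$, and the lengths of all homomorphism modules. A *representation equivalence* is a full and dense functor which reflects isomorphisms. A category is *wild* if some full subcategory admits a representation equivalence onto the finite dimensional modules over the free algebra $k\langle\alpha,\beta\rangle$. *Tame* will mean that the indecomposables are classified by indecomposable representations of a finite poset which satisfies Nazarova's tameness criterion.

**Theorem 1.** *Let $\Lambda$ be any commutative uniserial ring of length $n$, and let $m\le r\le n\le m+r$.*

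1. *$\mathcal S_{m,r}(\Lambda)$ is representation finite if $m\le2$, or $n\le5$, or if $m=3$ and either $r\le 5$ or $n=6$.*
2. *It is tame of infinite type if $n=6$ and $m\ge4$, or if $(m,r,n)$ is one of*
$$(3,6,7),\ (3,6,8),\ (3,6,9),\ (3,7,7),\ (4,4,7),\ (4,4,8).$$
3. *In the remaining cases, where $(m,r,n)\ge(4,5,7)$ or $(m,r,n)\ge(3,7,8)$ componentwise, it is wild.*

*In cases 1 and 2, the category matches $\mathcal S_{m,r}(k[T]/T^n)$.*

One would like to have the last assertion for all $n$. The second theorem shows how far it is true.

**Theorem 2.** *Let $\Lambda$ and $\Lambda'$ be commutative uniserial rings of length $n$.*

1. *If $\Lambda_e\cong\Lambda'_e$ for $e=\max(1,\lfloor n/6\rfloor)$, then $\mathcal S(\Lambda)$ and $\mathcal S(\Lambda')$ match. In particular, for $n\le 11$ only the residue field matters.*
2. *If $\mathcal S(\Lambda)$ and $\mathcal S(\Lambda')$ match and $k$ is finite, then $\Lambda_e\cong\Lambda'_e$ for $e=\lfloor n/7\rfloor$.*
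3. *The categories $\mathcal S(\mathbb Z/p^n)$ and $\mathcal S(\mathbb F_p[T]/T^n)$ match for $n\le12$. They do not match for $n\ge14$.*

We do not decide the case $n=13$. Nor do we know whether for $n\ge13$ there is a bijection which preserves only direct sums and types.

After some remarks on earlier work, we translate pairs into triples of lattices. A split torsion pair then gives the finite and the tame cases, and two explicit families give the wild ones. For Theorem 2 we pass to vector bundles on a thickened weighted projective line, and then treat the cases $n=12$ and $n\ge14$.

## Remarks on Birkhoff's Problem

The classification of subgroup embeddings goes back to Birkhoff [1]. It was carried out for $n\le5$ by Richman and Walker [13], and over $k[T]/T^6$ by Ringel and Schmidmeier [15]. For arbitrary $\Lambda$, the case $m\le2$ is treated in [12], and $\mathcal S_4(\Lambda)$ is shown in [14] to be controlled wild for $n\ge7$. Over a field, further Birkhoff type problems have been studied by Simson [19]; we claim no priority for the list in Theorem 1 when $\Lambda=k[T]/T^n$.

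Independence of the ring was proved for $n\le3$, and for all finite acyclic quivers, by Gao, Külshammer, Kvamme and Psaroudakis [4]. The closest result to ours is due to Schlegel [16], who proved it for $\mathcal S(\Lambda)$ with $n\le6$ and thereby solved Birkhoff's problem. His proof uses ideal quotients and computer calculations, and requires that $\mathcal S(\Lambda_{n-1})$ be representation finite.

Theorem 1 recovers the case $n\le 6$ by hand and adds the six tame cases with $n>6$. For instance, the description of $\mathcal S_3(k[T]/T^7)$ in [17] now classifies the $p^3$-bounded subgroups of $p^7$-bounded groups. Theorem 2 covers wild categories.

Several tools are borrowed. The periodic poset is due to Zavadskij and Kirichenko [20]. We use King's stability [7] and Langton's elementary modifications [9], and the proof of Lemma 4 is modelled on Drozd's Coxeter transformation [2]. Over a field, the link to weighted projective lines was found by Kussin, Lenzing and Meltzer [8]. The idea of restricting reflexive modules to a thickened exceptional curve is Kahn's [6].

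## An Equivalent Problem: Triples of Lattices

By Cohen's structure theorem, $\Lambda=\mathfrak o/p^n$ for a complete discrete valuation ring $\mathfrak o$. A *triple* $V$ is a finite dimensional vector space $V_*$ over the fraction field, together with lattices $V_x\supseteq V_y\supseteq V_z$ such that
$$p^mV_y\subseteq V_z,\qquad p^rV_x\subseteq V_y,\qquad p^nV_x\subseteq V_z.$$
The functor $V\mapsto(V_y/V_z\subseteq V_x/V_z)$ to $\mathcal S_{m,r}(\Lambda)$ is full and dense, and
$$\operatorname{Hom}_{\mathcal S}=\operatorname{Hom}(V,V')/\operatorname{Hom}_{\mathfrak o}(V_x,V'_z).\tag{1}$$
Each triple is the sum of a *minimal* one, with $V_z\subseteq pV_x$, and of copies of the *trivial* triple $(\mathfrak o,\mathfrak o,\mathfrak o)$. Pairs correspond to minimal triples.

A *picket* is a pair with $B$ cyclic. The types of $A$, $B$ and $B/A$ can be read off from homomorphisms between $(A\subseteq B)$ and pickets. Indeed, maps from $(\Lambda_i\subseteq\Lambda_i)$ and from $(p^r\Lambda_i\subseteq\Lambda_i)$ give the $p^i$-torsion of $A$ and of $B$, and maps to $(0\subseteq\Lambda_i)$ give $\operatorname{Hom}(B/A,\Lambda_i)$. So *a bijection which preserves the lengths of homomorphism modules and fixes the pickets also preserves types.*

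Let $P=P(m,r,n)$ be the poset with points $x_i,y_i,z_i$ $(i\in\mathbb Z)$ and order generated by $a_{i+1}\le a_i$ for $a\in\{x,y,z\}$ and by
$$z_i\le y_i\le x_i,\qquad y_{i+m}\le z_i,\qquad x_{i+r}\le y_i,\qquad x_{i+n}\le z_i.$$
For $s=a_i$ write $s+d=a_{i+d}$ and $V_s=p^iV_a$.

A *representation* $M$ of $P$ is a finite dimensional $k$-space $M_*$ with an order preserving family of subspaces $M_s$, such that $M_{a_i}=M_*$ for $i\ll0$ and $M_{a_i}=0$ for $i\gg0$. Subspaces and quotients of $M_*$ carry the induced structure. The *shift* is given by $M(d)_s=M_{s-d}$. A lattice $L\subset V_*$ defines the representation $M=\operatorname{gr}_LV$ with
$$M_*=L/pL,\qquad M_s=(V_s\cap L+pL)/pL,$$
and $\operatorname{gr}_{p^dL}V=M(d)$.

We recall the criteria of Kleiner and Nazarova, see [18, Chapters 10 and 15]. A finite poset of width at most three is representation finite if and only if it contains none of the *critical* posets
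$$(2,2,2),\quad(1,3,3),\quad(1,2,5),\quad(N,4).$$
It is finite or tame if and only if it contains none of the *hypercritical* posets
$$(2,2,3),\quad(1,3,4),\quad(1,2,6),\quad(N,5).$$
Here the entries denote mutually incomparable chains, and $N$ is the zigzag on four points.

**Lemma 3.** *$P$ contains a critical poset if and only if $m\ge4$, $n\ge6$ or $(m,r,n)\ge(3,6,7)$. It contains a hypercritical poset if and only if $(m,r,n)\ge(4,5,7)$ or $(m,r,n)\ge(3,7,8)$.*

*Proof:* Of three mutually incomparable chains, each lies in one of the chains $z,y,x$. The points $z_l,y_j,x_i$ form an antichain if and only if $l<j<i$ and $j-l<m$, $i-j<r$, $i-l<n$. Hence incomparable chains of lengths $\alpha,\beta,\gamma$ occur in $z,y,x$, respectively, if and only if
$$\alpha+\beta\le m,\qquad\beta+\gamma\le r,\qquad\alpha+\beta+\gamma\le n.$$
The poset $N$ is a union of two 2-chains, and it contains $(1,2)$ with either of them as the 2-chain. Since $m\le r$, a subposet $(N,\gamma)$ therefore forces $(m,r,n)\ge(3,\gamma+2,\gamma+3)$. Under this condition the points $z_0,z_1,y_1,y_2,x_3,\dots,x_{\gamma+2}$ do form $(N,\gamma)$. Now go through the two lists. ✓

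## A Split Torsion Pair

Every triple of bounds in cases 1 and 2 of Theorem 1 lies below $(2,r,r+2)$ or below one of the four triples in the following table. The table specifies a critical subposet $C$, weights $h_c$ for $c\in C$, and a number $h$ with $\sum h_c=2h$.

| $(m,r,n)$ | points of $C$ and their weights | $h$ |
|---|---|---|
| $(6,6,6)$, $(4,4,8)$ | $z_0,z_1,y_2,y_3,x_4,x_5$: 1 | 3 |
| $(3,6,9)$ | $z_0,z_1$: 2; $\ y_2$: 3; $\ x_3,\dots,x_7$: 1 | 6 |
| $(3,7,7)$ | $z_0,y_2$: 2; $\ z_1,y_1,x_3,\dots,x_6$: 1 | 5 |

Put
$$\theta(M)=\sum_{c\in C}h_c\dim M_c-h\dim M_*.$$
Let $\mathcal T$ consist of the representations with $\theta>0$ on all nonzero quotients, and $\mathcal F$ of those with $\theta\le0$ on all subrepresentations. Then $\operatorname{Hom}(\mathcal T,\mathcal F)=0$, $\mathcal T(1)\subseteq\mathcal T$ and $\mathcal F(-1)\subseteq\mathcal F$. In any $M$, a subspace of least dimension among those with maximal $\theta$ lies in $\mathcal T$ and has its quotient in $\mathcal F$. So $(\mathcal T,\mathcal F)$ is a torsion pair. Let $I$ be the set of points $\le c$ for some $c\in C$.

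For $(2,r,r+2)$ we use instead the torsion pair defined by $M_{z_0}+M_{y_1}=M_*$ and by $M_{z_0}=M_{y_1}=0$. Here $I$ is the set of points $\le x_1$ or $\le z_0$.

By *generators* of $M$ we mean complements $D_s$ of $\sum_{s'<s}M_{s'}$ in $M_s$.

**Lemma 4.** *Let $T\in\mathcal T$, and let $F\in\mathcal F$ have generators $D_s$.*

1. *$T_s=T_*$ for $s\notin I$.*
2. *For $s\in I$, the sum $\sum_{s'\le s}D_{s'}$ is direct.*
3. *The restriction map $\operatorname{Hom}_k(F_*,T_*)\to\bigoplus_s\operatorname{Hom}_k(D_s,T_*/T_s)$ is onto.*

*Proof:* For $(2,r,r+2)$, each point outside $I$ lies above $z_0$ and $y_1$, and within $I$ the representation $F$ is nonzero only on the chain $x$. All three assertions follow.

In the other cases put $h^+(s)=\sum_{c\ge s}h_c$ and $h^-(s)=\sum_{c\le s}h_c$. Inspection of $C$ and of its six neighbours in the chains $x,y,z$ gives
$$h^++h^-=h\ \text{ on } C,\qquad h^+\ge h\ \text{ on } I\setminus C,\qquad h^-\ge h\ \text{ outside } I.\tag{2}$$

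**1.** For $s\notin I$ we have $\theta(T_*/T_s)\le(h-h^-(s))\dim T_*/T_s\le0$.

**2.** We may assume $s\in C$. If the points of $C$ above $s'$ or above $s''$ have total weight greater than $h$, then $F_{s'}\cap F_{s''}=0$, since a line in this intersection would have $\theta>0$. In particular we may discard all points with $h^+>h$. The points of $I\setminus C$ which remain are $z_2,y_4,x_6$ for $(6,6,6)$; $z_2,x_6$ for $(4,4,8)$; and $y_3$ for $(3,6,9)$.

With one exception, the remaining points strictly below $s$ form a chain or two incomparable chains. In the latter case their tops are:

- $(z_1,x_6)$, $(y_3,z_2)$ or $(x_5,y_4)$ for $(6,6,6)$;
- $(z_1,y_3)$ or $(x_4,y_3)$ for $(3,6,9)$;
- $(z_1,y_2)$ for $(3,7,7)$.

Each of these pairs has weight greater than $h$, so the two subspaces meet in zero.

The exception is $s=y_2$ for $(4,4,8)$, with the three points $y_3,z_2,x_6$ below it. Their subspaces meet pairwise in zero. A relation among all three would span a plane with $\theta\ge7-6>0$.

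**3.** Suppose the map is not onto. Dualizing, we find maps $\psi_s\colon T_*\to D_s$ $(s\in I)$, not all zero, with $\psi_s(T_s)=0$ and with sum zero in $F_*$. Thus $\psi\colon T_*\to D=\bigoplus_{s\in I}D_s$ has its image in the kernel of the sum map $\pi\colon D\to F_*$.

The class $\mathcal T$ is closed under quotients and under enlarging the subspaces. So we may assume that $\psi$ is injective and that $T_s=\bigcap_{s'\ge s}\ker\psi_{s'}$. For the annihilators this means $T_s^\perp=\psi^*\bigl(\bigoplus_{s'\ge s}D_{s'}^*\bigr)$.

Write $D_s^*=E_s\oplus E'_s$, where $\psi^*$ maps $E_s$ isomorphically onto a complement of $\sum_{s'>s}T_{s'}^\perp$ in $T_s^\perp$. Put $e_s=\dim E_s$ and $t=\dim T_*$. Correct each vector in a basis of $E'_s$ by an element of $\bigoplus_{s'\ge s}E_{s'}$ so that it lies in $\ker\psi^*$. Let $D'\subseteq D$ be the common kernel of the corrected functionals. Then
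$$\psi(T_*)\subseteq D',\qquad\dim D'=\sum_s e_s,\qquad\dim\Bigl(D'\cap\bigoplus_{s\le c}D_s\Bigr)\ge\sum_{s\le c}e_s.$$
So $W=\pi(D')$ has dimension at most $\sum e_s-t$, and $\dim W\cap F_c\ge\sum_{s\le c}e_s$ by part 2. Hence
$$0\ge\theta(W)\ge ht+\sum_se_s\,(h^+(s)-h).$$

On the other hand, $\dim T_c^\perp=\sum_{s\ge c}e_s$ for $c\in C$. This is clear when the points of $I$ above $c$ form a chain. The only other case is $c=z_1$ for $(3,7,7)$. There $T_{z_0}+T_{y_1}=T_*$, because the quotient by this sum has $\theta\le0$. Therefore
$$0<\theta(T)=ht-\sum_se_s\,h^-(s).$$
The two inequalities give $\sum e_s(h^++h^--h)(s)<0$, which contradicts (2). ✓

The torsion pair splits. Indeed, given $0\to T\to M\to F\to0$, part 3 allows us to correct a linear section so that it maps each $D_s$ into $M_s$. Consequently each indecomposable representation has exactly one shift in
$$\mathcal D=\mathcal T\cap\mathcal F(1).$$
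For $M\in\mathcal D$, the space $M_s$ is $M_*$ outside $I$ and is zero for all sufficiently low $s$, uniformly in $M$. So $\mathcal D$ consists of representations of a fixed finite subposet of $P$.

## The Finite and the Tame Cases

**Proposition 5.** *For the bounds of the preceding section, each triple $V$ has a unique lattice $L$ with $\operatorname{gr}_LV\in\mathcal D$. The assignment $V\mapsto\operatorname{gr}_LV$ is a representation equivalence onto $\mathcal D$. If $V,V'$ yield $M,N$, then each homomorphism $M\to N(d)$ is induced by a morphism $V\to V'$ which maps $L$ into $p^dL'$.*

*Proof: Existence of $L$.* For $(2,r,r+2)$ take $L=V_{z_0}+V_{y_1}$. Otherwise let $[L]$ be the length of $L$ relative to a fixed lattice, and put
$$\varphi(L)=\sum_ch_c[L\cap V_c]-h[L].$$
Then $\varphi(L)\le h[L]$ and $\varphi(L)\le\text{const}-h[L]$. So $\varphi$ has a maximum, and we choose a maximizer $L$ with $[L]$ minimal. Let $M=\operatorname{gr}_LV$.

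For $pL\subseteq L_1\subsetneq L$, the positive number $\varphi(L)-\varphi(L_1)$ is the value of $\theta$ on the quotient $L/L_1$ of $M$. For $L\subseteq L_1\subseteq p^{-1}L$, the number $\varphi(L_1)-\varphi(L)\le0$ is the value of $\theta$ on the subrepresentation $L_1/L$ of $M(-1)$. Hence $M\in\mathcal D$.

*Functoriality and uniqueness.* Let $f\colon V\to V'$ be nonzero, and let $d$ be maximal with $f(L)\subseteq p^dL'$. Then $f$ induces a nonzero map $M\to N(d)$. As $N(d)\in\mathcal F$ for $d<0$, we have $d\ge0$. Taking $f=1$ gives uniqueness.

*Lifting of maps.* Lift bases of the generators of $M$ to elements $\xi_j\in L\cap V_{s_j}$. By successive approximation,
$$V_s=\sum_{s_j+i\le s}\mathfrak o\,p^i\xi_j.\tag{3}$$
So a linear map $f$ is a morphism if and only if $f(\xi_j)\in V'_{s_j}$ for all $j$.

Suppose that $f(\xi_j)\in V'_{s_j}+p^dL'$ for all $j$ and some $d\ge1$. The errors lie in the spaces $N_*/N(d)_{s_j}$. Lemma 4.3, applied to $M(-1)$ and $N(d-1)$, gives a correction in $p^d\operatorname{Hom}(L,L')$ after which the condition holds for $d+1$. The process ends, since $p^dL'\subseteq V'_{s_j}$ for large $d$. We start it with any linear lift of the given homomorphism.

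If $f$ induces an isomorphism $M\to N$, then $f(L)=L'$. The lattices $f(V_s)\subseteq V'_s$ have the same graded pieces, so they coincide.

*Density.* Given $M\in\mathcal D$, choose $L$ with $L/pL=M_*$, lift the generators, and define $V$ by (3). We must show that each $\eta\in V_s\cap L$ reduces into $M_s$. This is clear for $s\notin I$.

For $s\in I$ write $\eta=\sum c_j\xi_j$ according to (3), and let $d$ be the least valuation of the $c_j$. If $d<0$, the leading terms give a relation among the generators of $M(-1)$ at points $\le s-d-1$. Since $s-d-1\le s$ lies in $I$, this contradicts Lemma 4.2. So $d\ge0$, and $\eta$ reduces into $M_s$. ✓

*Proof of Theorem 1, cases 1 and 2:* Consider first the bounds of Proposition 5. Filter both modules on the right of (1) by the lattices $p^d\operatorname{Hom}(L,L')$. The graded pieces of $\operatorname{Hom}(V,V')$ are the spaces $\operatorname{Hom}(M,N(d))$. Those of $\operatorname{Hom}_{\mathfrak o}(V_x,V'_z)$ consist of the linear maps which send each $M_{x_i}$ into $N(d)_{z_i}$, as one sees with adapted bases.

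So $|\operatorname{Hom}_{\mathcal S}|$ depends only on $M$ and $N$. Triples of rank one correspond to one-dimensional representations with the same invariants. Thus Proposition 5, for $\mathfrak o$ and for $k[[T]]$, yields a matching. It preserves types, hence restricts to all smaller bounds $(m,r,n)$.

Over $k[[T]]$, the triple belonging to $M$ is given by $V_a=\sum_iT^{-i}M_{a_i}[[T]]$. It satisfies the smaller bounds if and only if $M$ is a representation of $P(m,r,n)$. So the indecomposable triples correspond to the shift orbits of indecomposable representations of $P(m,r,n)$. These orbits have representatives on a fixed finite subposet, and a critical subposet gives indecomposables of unbounded dimension. Lemma 3 completes the proof. ✓

## The Wild Cases

Let $\mathcal W(\Lambda_e)$ be the category of systems $(W,t,W_0)$, where $W$ is a finitely generated free $\Lambda_e$-module, $t$ is an automorphism, and $W_0$ is a direct summand. The first family is needed again for Theorem 2, so we construct it for all $e$.

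**Proposition 6.** *If $n\ge7e$, a full subcategory $\mathcal S^e$ of $\mathcal S(\Lambda)$ admits a representation equivalence onto $\mathcal W(\Lambda_e)$. Its objects satisfy the bounds $(4e,5e,7e)$. The functor changes the lengths of homomorphism modules by an amount which depends only on $e$ and on the ranks of the modules $W$ and $W_0$ involved.*

*Proof:* Put $q=p^e$. Let $L$ be a lattice of rank $3w$ with flags of direct summands
$$Z_1\subseteq Z_2,\qquad Y_1\subseteq Y_2,\qquad X_1\subseteq X_2\subseteq X_3.$$
We require that the three *lines* $Z_1,Y_1,X_1$ have rank $w$ and sum $L$, and that each *plane* $Z_2,Y_2,X_2$ is a complement to the lines of the other two flags. Define $V$ by
$$V_{z_e}=Z_1+qZ_2+q^2L,\qquad V_{y_{3e}}=Y_1+qY_2+q^2L,$$
$$V_{x_{6e}}=X_1+qX_2+q^2X_3+q^3L.$$
The bounds follow from $q^2L\subseteq V_{z_e},V_{y_{3e}}\subseteq L$ and $q^3L\subseteq V_{x_{6e}}\subseteq L$. Let $\mathcal S^e$ consist of the resulting pairs.

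Since $L=V_{z_e}+V_{y_{3e}}+V_{x_{6e}}$, every morphism maps $L$ into $L'$, and it preserves the flags modulo $q$. The maps killed in (1) vanish modulo $q$.

The flags modulo $q$ have a normal form. We have $L/qL=W^3$ with the lines as coordinate axes, and the planes are spanned by their lines and by the vectors $(0,v,v)$, $(v,0,v)$ and $(v,tv,0)$, respectively. The summand $X_3$ is given by $W_0\subseteq W\cong L/(X_2+qL)$. So we obtain a dense functor to $\mathcal W(\Lambda_e)$ which reflects isomorphisms.

Split each flag into successive complements $D$. A map $f\in H=\operatorname{Hom}(L,L')$ is a morphism if and only if it sends each $D$ into a certain lattice $L'_D\subseteq L'$. Thus $\operatorname{Hom}(V,V')$ is the kernel of
$$\Phi\colon H\to Q=\bigoplus_D\operatorname{Hom}(D,L'/L'_D).$$
The kernel of $\Phi$ modulo $q$ consists of the maps which preserve the flags modulo $q$. We claim that
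$$\Phi(qH)=qQ.\tag{4}$$
This implies that the functor is full. It also implies that $\Phi$ and its reduction modulo $q$ have the same cokernel, which gives the assertion about lengths.

The module $qQ$ has components only on the three lines and on $D=X_2\cap(Z_1\oplus Y_1)$. It suffices to find a map $L\to L'$ with prescribed values on $Y_1$ and $X_1$, on $Z_1$ modulo $Z'_2$, and on $D$ modulo $X'_3$. First prescribe it on $L=Z_1\oplus Y_1\oplus X_1$. Then correct it on $D$ by a map $Z_1\to Z_2'$. This is possible because $D$ projects isomorphically onto $Z_1$ and $Z'_2+X'_3=L'$. ✓

*Proof of Theorem 1, case 3:* For a $k\langle\alpha,\beta\rangle$-module $U$ put
$$W=U[\nu]/\nu^7,\qquad W_0=U\oplus\{u\nu^3+\alpha u\,\nu^4+\beta u\,\nu^5:u\in U\}.$$
A $\nu$-linear map which sends $U$ into $W_0'$ has the form $f_0+(g+\alpha g\nu+\beta g\nu^2)\nu^3$. If it also sends the second summand into $W'_0$, the coefficient of $\nu^6$ shows $g=0$, and $f_0$ commutes with $\alpha$ and $\beta$. So $U\mapsto(W,\nu,W_0)$ is fully faithful. With $t=1+\nu$, Proposition 6 for $e=1$ settles $(4,5,7)$.

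For $(3,7,8)$ take $t=\nu$ and lift $(W,t,W_0)$ to $\mathfrak o$. Let $L=W^5$, with coordinate maps $\epsilon_1,\dots,\epsilon_5\colon W\to L$. Put $\mathbf a=\epsilon_1+\epsilon_2+\epsilon_3+\epsilon_4$ and $\mathbf b=\epsilon_1+\epsilon_2t+\epsilon_5$. Writing $\langle\ \rangle$ for the sum of the images, set
$$Z_1=\langle\epsilon_1\rangle,\quad Z_2=\langle\epsilon_1,\epsilon_2,\epsilon_3\rangle,\quad Y_1=\langle\epsilon_4,\epsilon_5\rangle,\quad Y_2=\langle\epsilon_1,\epsilon_2,\epsilon_4,\epsilon_5\rangle,$$
$$X_0=\mathbf aW_0,\quad X_1=\langle\mathbf a\rangle,\quad X_2=\langle\mathbf a,\mathbf b\rangle,\quad X_3=\langle\mathbf a,\mathbf b,\epsilon_3\rangle,\quad X_4=\langle\mathbf a,\mathbf b,\epsilon_2,\epsilon_3\rangle.$$
Define
$$V_{z_1}=Z_1+pZ_2+p^2L,\qquad V_{y_2}=Y_1+pY_2+p^2L,\qquad V_{x_7}=\sum_{i=0}^4p^iX_i+p^5L.$$
Since $Z_1\subseteq Y_2$, this is a triple with bounds $(3,7,8)$. Since $Z_1\cap X_3=0$ modulo $p$, we have $L=V_{z_1}+V_{y_2}+(V_{z_0}\cap V_{x_3})$. So morphisms preserve $L$, and as before we obtain a functor to the flags modulo $p$.

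A map which preserves these flags preserves $Y_1$ and the first three coordinate axes, the latter being intersections of members of the flags. It also preserves $\langle\mathbf a\rangle$ and $\langle\mathbf b\rangle=X_2\cap Y_2$. Hence it is diagonal, given by a single map which commutes with $t$ and preserves $W_0$.

It remains to check (4) for $q=p$. Here $pQ$ has components only on $X_3$, $Y_1$ and $Z_1$, the last two taken modulo $Y'_2$ and $Z'_2$. As $t-1$ is invertible, $L=X_3\oplus Y_1$, so we can prescribe a map on these two summands. We then correct it on $Z_1$ by a map $L/X_3\to Y'_2$. This is possible because $Z_1$ is a direct summand of $L/X_3$ and $Y'_2+Z'_2=L'$. ✓

## Vector Bundles on a Thickened Curve

We turn to $\mathcal S(\Lambda)$ and may assume $n\ge6$. Let
$$R=\mathfrak o[[u,v]]/(u^2+v^3+p^n),$$
graded by $G=\mathbb Z/2\times\mathbb Z/3$ with $\deg u=(1,0)$ and $\deg v=(0,1)$. Let $\mathcal C$ be the category of $G$-graded $R$-modules which are finitely generated and free over $R_0=\mathfrak o[[v^3]]$.

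For $N\in\mathcal C$, the modules $N_{0j}/uN_{1j}$ with $j=0,1,2$ form, via multiplication by $v$, a triple $V_z\subseteq V_y\subseteq V_x$ with bounds $(n,n,n)$. The associated pair is
$$A=(N/(u,v)N)_{01},\qquad B=(N/(u,v^2)N)_{02}.\tag{5}$$

**Lemma 7.** *The functor $\mathcal C\to\mathcal S(\Lambda)$ is full and dense. For $N\in\mathcal C$ there is an exact sequence $0\to F_1\to F_0\to N$ with the following properties. The last map has cokernel of finite length, the $F_i$ are free with generators in the degrees $(0,0)$ and $(1,j)$, and*
$$0\to\operatorname{Hom}(M,F_1)\to\operatorname{Hom}(M,F_0)\to\operatorname{Hom}(M,N)\to\operatorname{Hom}_{\mathcal S}(M,N)\to0$$
*is exact for all $M\in\mathcal C$. The numbers of generators in each degree are determined by the $\mathfrak o$-ranks of the homogeneous parts of $N/uN$ and $N/vN$.*

*Proof:* Write $N=N_0\oplus N_1$ according to the first degree. Both summands are free over $\mathfrak o[[v]]$, and $u$ defines a graded matrix factorization of $-(v^3+p^n)$. Triples are the $\mathbb Z/3$-graded Cohen–Macaulay modules over $\mathfrak o[[v]]/(v^3+p^n)$. By Eisenbud's theorem [3], the cokernel functor $N\mapsto N_0/uN_1$ onto such modules is full and dense. It kills exactly the maps into the free submodule $F'=N_1\oplus uN_1$.

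Let $F''\to N$ be a free module whose generators lift a basis of $V_z$. Its triple is the trivial subtriple $(V_z,V_z,V_z)$. By (1), a map vanishes in $\mathcal S(\Lambda)$ if and only if it factors through $F_0=F'\oplus F''$. The kernel of $F_0\to N$ is isomorphic to $F_1=uF''$. ✓

Thus the indecomposable pairs correspond to the indecomposables in $\mathcal C$ other than four shifts of $R$.

Now we blow up. In $R[\sigma^{\pm1}]$ consider the subring $\mathcal R=R[\sigma,\bar p,\bar u,\bar v]$, where
$$\bar p=p\sigma^{-6},\qquad\bar u=u\sigma^{-3n},\qquad\bar v=v\sigma^{-2n}.$$
It is graded by $\mathbb Z\times G$, with $\sigma$ of degree $(-1,0)$. Let $\mathcal Y$ be the quotient stack of $\operatorname{Spec}\mathcal R\setminus\{\bar p=\bar u=\bar v=0\}$ defined by this grading. Its coherent sheaves are the finitely generated graded modules, modulo those killed by a power of $(\bar p,\bar u,\bar v)$. We write $\mathcal E(d,g)$ for twists, and $\mathcal E(d)$ if $g=0$.

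This weighted blowup is proper over $R_0$. It is covered by the two charts $\bar p\ne0$ and $\bar v\ne0$, on which taking sections is exact. So $H^2$ vanishes, and $H^1(\mathcal E(d))=0$ for $d\gg0$.

The open part $\mathcal U=\{\sigma\ne0\}$ is the punctured spectrum of the graded ring $R$. Sections over $\mathcal U$ turn a vector bundle $\mathcal E$ into a module $\Gamma\mathcal E\in\mathcal C$, and $\operatorname{Hom}(\Gamma\mathcal E,\Gamma\mathcal F)=\operatorname{Hom}_{\mathcal U}(\mathcal E,\mathcal F)$.

Let $\mathcal Y_j$ be given by $\sigma^j=0$, and let $\mathcal E_j$ be the restriction of $\mathcal E$ to it. The graded ring of $\mathcal Y_j$ is
$$\mathfrak o[\sigma,\bar p,\bar u,\bar v]\big/(\sigma^j,\ \sigma^6\bar p-p,\ \bar u^2+\bar v^3+\bar p^n).\tag{6}$$
For $j=1$ this is $k[\bar p,\bar u,\bar v]/(\bar u^2+\bar v^3+\bar p^n)$. The degrees of the variables generate a subgroup of index six, which is the grading group of the weighted projective line $\mathbb X(2,3,n)$. So $\operatorname{coh}\mathcal Y_1$ is a product of six copies of $\operatorname{coh}\mathbb X(2,3,n)$.

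We normalize degrees so that $\mathcal O(d,g)$ has degree $d$, and use the following facts from Geigle and Lenzing [5]. They are stated there over an algebraically closed field and descend to $k$.

- Torsion-free sheaves on $\mathcal Y_1$ are vector bundles and have Harder–Narasimhan filtrations.
- The group $K_0(\mathcal Y_1)$ is generated by the $\mathcal O(d,g)$.
- Serre duality holds, with a dualizing line bundle of degree $6n-3n-2n-6=n-6$.

Call a bundle on $\mathcal Y$ or on $\mathcal Y_j$ *normalized* if all Harder–Narasimhan slopes of its restriction to $\mathcal Y_1$ lie in $[0,1)$. For normalized bundles we get
$$\operatorname{Hom}(\mathcal E_1,\mathcal F_1(d))=0\ \ (d<0),\qquad\operatorname{Ext}^1(\mathcal E_1,\mathcal F_1(d))=0\ \ (d\ge n-5).\tag{7}$$

**Proposition 8.** *The functor $\Gamma$ is an equivalence from the normalized bundles on $\mathcal Y$ to $\mathcal C$. For $j\ge n-5$, restriction is a representation equivalence onto the normalized bundles on $\mathcal Y_j$, and it induces isomorphisms on $\operatorname{Ext}^1$.*

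*Proof:* A module $N\in\mathcal C$ is the kernel of a map between graded free modules. After multiplication by a power of $\sigma$, this map extends to sums of line bundles on $\mathcal Y$. Let $\mathcal E$ be its kernel. Then $\sigma$ is regular on $\mathcal E$ and $\mathcal E_1$ is torsion-free. So $\mathcal E$ is locally free along $\mathcal Y_1$, and then everywhere by properness. After a twist, all slopes of $\mathcal E_1$ are nonnegative.

Suppose the part $\mathcal A\subseteq\mathcal E_1$ with slopes $\ge1$ is nonzero. Let $\mathcal E'\subseteq\mathcal E(-1)$ be the preimage of $\mathcal A(-1)$. It agrees with $\mathcal E$ on $\mathcal U$, and there is an exact sequence
$$0\to\mathcal E_1/\mathcal A\to\mathcal E'_1\to\mathcal A(-1)\to0.$$
So $\mathcal E'$ is a bundle with nonnegative slopes and of smaller degree. After finitely many steps we reach a normalized bundle.

A map on $\mathcal U$ extends to a map $\mathcal E\to\mathcal F(d)$ for some $d\le0$. By (7) we may take $d=0$. This proves the first assertion.

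For $d\ge n-5$, (7) shows that $\operatorname{Ext}^1(\mathcal E,\mathcal F(d+1))\to\operatorname{Ext}^1(\mathcal E,\mathcal F(d))$ is onto. Since these modules vanish for large $d$, we get $\operatorname{Ext}^1(\mathcal E,\mathcal F(j))=0$. Hence restriction to $\mathcal Y_j$ is onto on $\operatorname{Hom}$ and bijective on $\operatorname{Ext}^1$. It reflects isomorphisms by Nakayama's lemma.

Finally, a bundle on $\mathcal Y_j$ lifts to all further thickenings, as the obstructions lie in $H^2=0$. By Grothendieck's existence theorem for proper stacks over complete local rings [11], the resulting compatible system comes from a bundle on $\mathcal Y$. ✓

Let $\Lambda'$ be a second ring of length $n$ with residue field $k$, and let $\mathcal Y'$ be its stack. Then $\mathcal Y'_1=\mathcal Y_1$.

**Lemma 9.** *Suppose there is an additive bijection $\mathcal E\mapsto\mathcal E'$ between the isomorphism classes of normalized bundles on $\mathcal Y$ and on $\mathcal Y'$. Suppose that it preserves the restriction to $\mathcal Y_1$, the bundles $\mathcal O(0,g)$, and the lengths of the modules $\operatorname{Ext}^1$. Then $\mathcal S(\Lambda)$ and $\mathcal S(\Lambda')$ match.*

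*Proof:* Lemma 7 and Proposition 8 give an additive bijection of pairs. We extend $\mathcal E\mapsto\mathcal E'$ to the twists $\mathcal E(d)$. For arbitrary bundles put
$$\kappa(\mathcal E,\mathcal F)=\bigl|\operatorname{Hom}_{\mathcal U}(\mathcal E,\mathcal F)/\operatorname{Hom}_{\mathcal Y}(\mathcal E,\mathcal F)\bigr|+\bigl|\operatorname{Ext}^1_{\mathcal Y}(\mathcal E,\mathcal F)\bigr|.$$
Let $\mathcal K$ be a bounded complex of bundles which is exact on $\mathcal U$. Writing $\chi$ for the alternating length of cohomology, the long exact sequences give
$$\chi\bigl(\operatorname{Hom}_{\mathcal U}(\mathcal E,\mathcal K)\bigr)=\sum_i(-1)^i\kappa(\mathcal E,\mathcal K^i)+\chi\bigl(R\operatorname{Hom}_{\mathcal Y}(\mathcal E,\mathcal K)\bigr).\tag{8}$$
The cohomology sheaves of $\mathcal K$ are filtered by sheaves on $\mathcal Y_1$. So the last term is a linear function of $[\mathcal E_1]\in K_0(\mathcal Y_1)$. We apply (8) three times.

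First, $\kappa(\mathcal E,\mathcal F(1))-\kappa(\mathcal E,\mathcal F)$ is the Euler form of $\mathcal E_1$ and $\mathcal F_1$. For normalized bundles, $\kappa=|\operatorname{Ext}^1|$. Hence the bijection preserves $\kappa$ on all twists of normalized bundles.

Second, the Koszul complexes of $\mathcal F$ with respect to $(\bar u,\bar v)$ and $(\bar u,\bar v^2)$ are exact on all of $\mathcal Y$. By (5) and (8), the lengths $|A|$ and $|B|$ for $N=\Gamma\mathcal F$ are alternating sums of numbers $\kappa(\mathcal O(d,g),\mathcal F)$. So they are preserved.

Third, fix a normalized bundle $\mathcal F$ and extend the complex $F_1\to F_0\to N$ of Lemma 7 to $\mathcal Y$, using suitably twisted line bundles. The ranks in that lemma can be read off from $\mathcal F_1$. Indeed, the restriction of $\mathcal F$ to the divisor $\bar u=0$ splits by $\mathbb Z/2$-degree into locally free summands, this divisor is connected and meets $\mathcal Y_1$, and similarly for $\bar v=0$. So $\mathcal F$ and $\mathcal F'$ give the same multiplicities. By (8), the difference
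$$\bigl|\operatorname{Hom}_{\mathcal S}(\Gamma\mathcal E,\Gamma\mathcal F)\bigr|-\bigl|\operatorname{Hom}_{\mathcal S}(\Gamma\mathcal E',\Gamma\mathcal F')\bigr|$$
is therefore a linear function of $[\mathcal E_1]$, as $\mathcal E$ runs through the twists of normalized bundles. For $\mathcal E=\mathcal O(d,g)$, the module $\operatorname{Hom}_{\mathcal S}(\Gamma\mathcal E,\Gamma\mathcal F)$ is $0$, $A$ or $B$, so the difference vanishes. These classes generate $K_0(\mathcal Y_1)$, so it vanishes identically.

The rank of the triple is preserved along with $|A|$ and $|B|$. Hence pickets are fixed, and types are preserved. ✓

*Proof of Theorem 2.1:* Choose the uniformizers so that they correspond under $\Lambda_e\cong\Lambda'_e$. For $j=6e$ we have $p^e=0$ in the ring (6), so $\mathcal Y_j\cong\mathcal Y'_j$. Since $6e\ge n-5$, Proposition 8 provides the bijection required in Lemma 9. ✓

## The Case $n=12$

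Here Proposition 8 requires $j=7$, and $\mathcal Y_7$ depends on $\Lambda_2$. We show that this last layer does not affect the classification. Let $\mathfrak o=\mathbb Z_p$ and $\mathfrak o'=\mathbb F_p[[T]]$.

A weighted projective line with three weights over $\mathbb F_p$ has an evident flat lift to $\mathbb Z/p^2$, and every bundle lifts to it. Once lifts of $\mathcal A$ and $\mathcal B$ are chosen, a map $f\colon\mathcal A\to\mathcal B$ has an obstruction $o(f)\in\operatorname{Ext}^1(\mathcal A,\mathcal B)$ to being liftable.

**Lemma 10.**

1. *On $\mathbb X(2,3,6)$, the lifts of all bundles can be chosen so that $o(f)=0$ for all $f$.*
2. *On $\mathbb X(2,3,12)$, they can be chosen so that $\bar p\cdot o(f)=0$ in $\operatorname{Ext}^1(\mathcal A,\mathcal B(6))$ for all $f$.*

*Proof:* **1.** Changing the lifts by classes $\xi_{\mathcal A}\in\operatorname{Ext}^1(\mathcal A,\mathcal A)$ changes $o(f)$ by $\xi_{\mathcal B}f-f\xi_{\mathcal A}$. So we have to solve a system of linear equations. We may do this over $\overline{\mathbb F}_p$, lifting to its Witt vectors of length two, and then apply a linear retraction onto $\mathbb F_p$.

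The curve is tubular. By [5], the indecomposable bundles are semistable, and those of a given slope form pairwise orthogonal tubes. Between objects of different tubes, $\operatorname{Hom}$ or $\operatorname{Ext}^1$ vanishes. So it suffices to treat one tube.

Let $S_i[l]$ be the object in the tube with socle $S_i$ and length $l$. Lift the $S_i$ and the nonsplit extensions of length two. Inductively, suppose we have lifted sequences
$$0\to\tilde S_i\to\tilde S_i[l]\to\tilde S_{i+1}[l-1]\to0$$
and inclusions $\tilde S_i[l-1]\to\tilde S_i[l]$ with locally free cokernel. Since $H^2=0$, the class of the sequence extends along $\tilde S_{i+1}[l-1]\to\tilde S_{i+1}[l]$. This defines $\tilde S_i[l+1]$, together with its inclusion and its projection. Every map in the tube is a linear combination of composites of these inclusions and projections, and therefore lifts.

**2.** A bundle $\mathcal A$ on $\mathbb X(2,3,12)$ is a chain $\mathcal A^0\supseteq\mathcal A^1\supseteq\bar p^2\mathcal A^0$ of bundles on $\mathbb X(2,3,6)$. Lift $\mathcal A^0$ as in part 1, and lift the graded subspace $\mathcal A^1/\bar p^2\mathcal A^0$ to a direct summand.

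Given $f$, let $\tilde f$ be a global lift of its part $\mathcal A^0\to\mathcal B^0$, and let $f_i$ be lifts of $f$ on the charts. Then $f_i-\tilde f=pg_i$ with local maps $g_i\colon\mathcal A^0\to\mathcal B^0$, and $o(f)$ is represented by the cocycle $g_i-g_j$. The bundle $\mathcal B(6)$ is the chain $\bar p^{-2}\mathcal B^1\supseteq\mathcal B^0\supseteq\mathcal B^1$. So each $g_i$ is a local map $\mathcal A\to\mathcal B(6)$, and $\bar p\cdot o(f)$ is a coboundary. ✓

**Proposition 11.** *The categories $\mathcal S(\mathbb Z/p^{12})$ and $\mathcal S(\mathbb F_p[T]/T^{12})$ match.*

*Proof:* Let $\tilde S=(\mathbb Z/p^2)[\bar p,\bar u,\bar v]/(\bar u^2+\bar v^3+\bar p^{12})$ and $S=\tilde S/p$. The ring
$$\tilde S[\sigma]/(\sigma^7,p\sigma)=S[\sigma]/\sigma^7\times_S\tilde S$$
is a square-zero extension of $S[\sigma]/\sigma^6$ by $\sigma^6S\oplus pS$. The rings of $\mathcal Y_7$ and $\mathcal Y_7'$ are its quotients by $p-\sigma^6\bar p$ and by $p$, respectively.

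Fix lifts on $\mathcal Y_1$ as in Lemma 10.2, compatibly with direct sums. Let $\mathcal E_6$ be a bundle on $\mathcal Y_6=\mathcal Y'_6$. An extension of $\mathcal E_6$ to $\mathcal Y'_7$ and the fixed lift of $\mathcal E_1$ glue to a bundle over the fibre product, which we restrict to $\mathcal Y_7$. The extensions to $\mathcal Y'_7$ and to $\mathcal Y_7$ both form torsors under $\operatorname{Ext}^1(\mathcal E_1,\mathcal E_1(6))$. Our map between them is equivariant, hence bijective.

For $f\colon\mathcal E_6\to\mathcal F_6$, the obstructions to extending $f$ to $\mathcal Y_7$ and to $\mathcal Y'_7$ differ by $\bar p\cdot o(f_1)=0$. So the two obstruction maps
$$\operatorname{Hom}(\mathcal E_6,\mathcal F_6)\to\operatorname{Ext}^1(\mathcal E_1,\mathcal F_1(6))$$
coincide. Therefore isomorphism classes correspond. The lengths of $\operatorname{Ext}^1$ agree too, both being $|\operatorname{Ext}^1(\mathcal E_6,\mathcal F_6)|$ plus the length of the cokernel of this map. The line bundles $\mathcal O(0,g)$ correspond to each other, since their lifts to $\tilde S$ are unique. Now apply Proposition 8 and Lemma 9. ✓

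## The Cases $n\ge14$

We prove Theorem 2.2 by recovering a projective plane over $\Lambda_e$. Assume that $\mathcal S(\Lambda)$ and $\mathcal S(\Lambda')$ match, that $k$ is finite, and that $e=\lfloor n/7\rfloor\ge1$.

**Lemma 12.** *There is a bijection between the isomorphism classes in $\mathcal W(\Lambda_e)$ and in $\mathcal W(\Lambda'_e)$ which preserves the ranks of $W$ and $W_0$ and the lengths of homomorphism modules.*

*Proof:* The matching fixes pickets and preserves the rank of the minimal triple $V$. Every sum of lattices $V_s$ is, up to a power of $p$, of the form $p^iV_x+p^jV_y+V_z$ with $0\le j\le i\le n$. Its colength in $V_x$ is the length of the module of maps to the picket $(p^{i-j}\Lambda_i\subseteq\Lambda_i)$. So the matching preserves all inclusions between such sums, and the types of the corresponding factor modules.

Put $L=V_{z_e}+V_{y_{3e}}+V_{x_{6e}}$. By the elementary divisor theorem and Nakayama's lemma, a pair belongs to $\mathcal S^e$, with ranks $w$ and $w_0$, if and only if the following conditions hold:

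- $V$ has rank $3w$;
- $L/V_{z_e}\cong L/V_{y_{3e}}\cong\Lambda_e^w\oplus\Lambda_{2e}^w$;
- $L/V_{x_{6e}}\cong\Lambda_e^w\oplus\Lambda_{2e}^{w_0}\oplus\Lambda_{3e}^{w-w_0}$;
- $L\subseteq p^{-e}V_s+V_{s'}$ for all distinct $s,s'\in\{z_e,y_{3e},x_{6e}\}$.

All of these are preserved. Now apply Proposition 6. ✓

*Proof of Theorem 2.2:* Let $f$ be a monic polynomial of degree $9$ which is irreducible modulo $p$, and put $\Delta=\Lambda_e[t]/f$. Among the objects $(W,t,0)$ of rank $9$, those with $t$ irreducible modulo $p$ are exactly those which receive no nonzero map from an object of smaller rank with $W_0=0$. So $(\Delta,t,0)$ corresponds to $(\Delta',t,0)$ for a ring $\Delta'$ of the same kind over $\Lambda'_e$.

An object of rank $9$ has underlying module $\Delta$ if and only if the maps from $(\Delta,t,0)$ to it have length $9e$. Thus we obtain a rank preserving bijection $U\mapsto U'$ between the $\Lambda_e$-summands of $\Delta$ and the $\Lambda'_e$-summands of $\Delta'$, both taken up to multiplication by units. It preserves the lengths of the modules
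$$(U_2:U_1)=\{c\in\Delta:cU_1\subseteq U_2\}.$$

It also preserves the dimension of their socle $(\bar U_2:\bar U_1)$, where bars denote reduction modulo $p$. To see this, let $\Delta_1=\Lambda_e[t]/(f+p)$. The maps $\Delta_1\to\Delta$ have length $9$, so they are the maps into the socle, and the same holds for $\Delta_1'\to\Delta'$. Choose a summand $U\subseteq\Delta_1$ with $\bar U=\bar U_1$. The maps $(\Delta_1,t,U)\to(\Delta,t,U_2)$ then form $(\bar U_2:\bar U_1)$. Taking $U_2=U_1$ shows that $\bar U'$ and $\bar U_1'$ agree up to a unit, and the claim follows.

Consequently the bijection and its inverse preserve the property that $(U_2:U_1)$ has length $e$ and simple socle. This property means that $(U_2:U_1)$ is free of rank one, generated by a unit.

Take $U_0=\langle1,t^4\rangle$ and $U_\infty=\langle1,t,t^2,t^3,t^4\rangle$. Comparing degrees gives $(U_\infty:U_0)=\Lambda_e$. After rescaling, $U'_0\subseteq U'_\infty$ and $(U'_\infty:U'_0)=\Lambda'_e$. A class of summands has a representative between $U_0$ and $U_\infty$ if and only if both $(U:U_0)$ and $(U_\infty:U)$ are free of rank one, and this representative is unique. For two such representatives, $U_1\subseteq U_2$ holds if and only if $|(U_2:U_1)|=e$. The same statements hold over $\Lambda'_e$.

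Hence the posets of direct summands of $\Lambda_e^3=U_\infty/U_0$ and of $(\Lambda'_e)^3$ are isomorphic. The sum of two summands of rank one is the intersection of the summands of rank two which contain it. So we have a bijection between the summands of rank one which preserves the relation $P_1\subseteq P_2+P_3$ in both directions. By the fundamental theorem of projective geometry for free modules of rank at least three over commutative rings [10], it is induced by a semilinear isomorphism. In particular $\Lambda_e\cong\Lambda'_e$. ✓

*Proof of Theorem 2.3:* Part 1 covers $n\le11$, and Proposition 11 covers $n=12$. For $n\ge14$, a matching would give $\mathbb Z/p^2\cong\mathbb F_p[T]/T^2$ by part 2. ✓

## References

[1] G. Birkhoff: *Subgroups of abelian groups,* Proc. London Math. Soc. (2) 38 (1935), 385–401.

[2] Yu. A. Drozd: *Coxeter transformations and representations of partially ordered sets,* Funct. Anal. Appl. 8 (1974), 219–225.

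[3] D. Eisenbud: *Homological algebra on a complete intersection, with an application to group representations,* Trans. Amer. Math. Soc. 260 (1980), 35–64.

[4] N. Gao, J. Külshammer, S. Kvamme and C. Psaroudakis: *A functorial approach to monomorphism categories II: Indecomposables,* arXiv:2303.07753.

[5] W. Geigle and H. Lenzing: *A class of weighted projective curves arising in representation theory of finite dimensional algebras,* Springer LNM 1273 (1987), 265–297.

[6] C. Kahn: *Reflexive modules on minimally elliptic singularities,* Math. Ann. 285 (1989), 141–160.

[7] A. D. King: *Moduli of representations of finite dimensional algebras,* Quart. J. Math. 45 (1994), 515–530.

[8] D. Kussin, H. Lenzing and H. Meltzer: *Invariant subspaces of nilpotent operators and weighted projective lines,* J. Reine Angew. Math. 685 (2013), 33–71.

[9] S. G. Langton: *Valuative criteria for families of vector bundles on algebraic varieties,* Ann. of Math. 101 (1975), 88–110.

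[10] M. Ojanguren and R. Sridharan: *A note on the fundamental theorem of projective geometry,* Comment. Math. Helv. 44 (1969), 310–315.

[11] M. Olsson: *On proper coverings of Artin stacks,* Adv. Math. 198 (2005), 93–106.

[12] C. Petroro and M. Schmidmeier: *Abelian groups with a $p^2$-bounded subgroup, revisited,* arXiv:math/0605664.

[13] F. Richman and E. A. Walker: *Subgroups of $p^5$-bounded groups,* in: Trends in Mathematics, Birkhäuser 1999, 55–73.

[14] C. M. Ringel and M. Schmidmeier: *Submodule categories of wild representation type,* J. Pure Appl. Algebra 205 (2006), 412–422.

[15] C. M. Ringel and M. Schmidmeier: *Invariant subspaces of nilpotent linear operators I,* J. Reine Angew. Math. 614 (2008), 1–52.

[16] K. Schlegel: *A solution to the Birkhoff problem,* arXiv:2611.20099.

[17] M. Schmidmeier: *Bounded submodules of modules,* arXiv:math/0408181.

[18] D. Simson: *Linear Representations of Partially Ordered Sets and Vector Space Categories,* Gordon and Breach 1992.

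[19] D. Simson: *Tame-wild dichotomy of Birkhoff type problems for nilpotent linear operators,* J. Algebra 424 (2015), 254–293.

[20] A. G. Zavadskij and V. V. Kirichenko: *Semimaximal rings of finite type,* Mat. Sbornik 103 (1977), 323–345.
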